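# Convergence, uniqueness and the optimal upwind rate for the symmetric Keyfitz–Kranzer system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+(\phi(|u|)u)_x=0$ with bounded data. Call $u_0$ *reduced* if the curve $x\mapsto\int_0^x u_0$ contains no tree-like arc. For vector-valued data, almost every constant shift of any bounded function is reduced. For reduced data, the fully discrete and semi-discrete upwind schemes, other flux-splitting schemes, and vanishing viscosity all converge strongly to the strong entropy solution. No invariant cone, variation bound, exclusion of vacuum or genuine nonlinearity is needed. Under BV hypotheses we prove the optimal $L^1$ rate $\sqrt{\Delta x}$. When $r\phi(r)$ is $C^1$ and strictly convex, the convex entropy inequalities determine a unique solution if and only if the datum is reduced.

## 1. Introduction

### 1.1. Setting

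Consider the Keyfitz–Kranzer system [KK]
$$u_t+F(u)_x=0,\qquad F(u)=\phi(|u|)u,\qquad u(\cdot,0)=u_0\in L^\infty(\mathbb R;\mathbb R^d).\tag{1}$$
Put $f(r)=r\phi(r)$ and $R=\|u_0\|_\infty>0$. Our only standing assumption is that $f$ is locally Lipschitz on $[0,\infty)$ with $f(0)=0$. Let $\rho$ be the Kruzhkov solution of
$$\rho_t+f(\rho)_x=0,\qquad \rho(\cdot,0)=|u_0|.\tag{2}$$
The *strong entropy solution* $u$ is the weak solution of (1) with $|u|=\rho$. It is called the entropy solution in [KR] and the renormalized entropy solution in [ABD].

Write $f=f_+-f_-$ on $[0,R]$, where $f_\pm$ are Lipschitz, nondecreasing and zero at $0$. Fix $K>0$ with $K\ge\operatorname{Lip}f_++\operatorname{Lip}f_-$, and fix $\theta<1$. For a grid function $(u_j)$ set
$$r_j=|u_j|,\qquad a_j=\frac{f_+(r_j)}{r_j},\qquad b_j=\frac{f_-(r_j)}{r_j},\qquad G_j=a_{j-1}u_{j-1}-b_ju_j,$$
with $a_j=b_j=0$ if $r_j=0$. We consider three approximations.

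* **(FD)** $u_j^{n+1}=u_j^n-\lambda(G_{j+1}^n-G_j^n)$, where $\lambda=\Delta t/h$ may depend on $h$ and $\lambda K\le\theta$.
* **(SD)** $u_j'=-(G_{j+1}-G_j)/h$.
* **(V)** $u^\varepsilon_t+F(u^\varepsilon)_x=\varepsilon u^\varepsilon_{xx}$, with $u^\varepsilon(\cdot,0)=u_0$.

The schemes start from the averages of $u_0$ over the cells $[jh,(j+1)h)$, and $u_h$ denotes the piecewise constant numerical solution. The choice $f_-=0$ gives the upwind schemes of [KR]. The choice $f_\pm(r)=(cr\pm f(r))/2$, with $c\ge\operatorname{Lip}f$, gives the Lax–Friedrichs flux.

### 1.2. Previous results

Freistühler [F] and Panov [P] proved existence and uniqueness of the strong entropy solution. Chen [C] studied the system by compensated compactness. The convex entropy inequalities alone do not always give uniqueness [P, Br]. Panov [P] gave a sufficient condition on the data under which they do, and under which vanishing viscosity converges. For antipodal Riemann data, viscosity and standard schemes can select a different solution [FP]; see also [FL].

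Koley and Risebro [KR] assume $\phi\in C^2$, $\phi(0)=0$, $\phi>0$ on $(0,\infty)$, $\phi'\ge0$ and $f''\ne0$ a.e. They prove three results.

1. A subsequence of the semi-discrete upwind scheme converges to *a weak solution*. The data must be integrable, lie in a narrow cone, satisfy a condition restricting vacuum, and have direction of bounded variation.
2. For the fully discrete upwind scheme, subsequential limits satisfy $u_t+(\phi(r)u)_x=0$ with $|u|\le r$. Whether $|u|=r$ is left open.
3. Two different schemes, which solve (2) separately, converge to the strong entropy solution for BV data.

They prove no rate, and observe rates of about $0.6$ numerically.

Risebro and Weber [RW] proved convergence of front tracking. Barthwal and Sahu [BS] recently treated a specially designed rank-one viscosity, for homogeneous velocities and BV data in a cone away from zero. The general theory of (V) and of the semi-discrete upwind scheme [BB, Bi] requires strict hyperbolicity and small total variation. An error estimate for a related system is in [TW]. I know of no earlier result that settles item 2, or that gives a rate for the upwind scheme applied directly to (1) with large discontinuous data.

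### 1.3. New results

Let
$$U_0(x)=\int_0^xu_0,\qquad Y_0(x)=\int_0^x|u_0|,\qquad J=Y_0(\mathbb R).$$
Then $U_0=\gamma\circ Y_0$ for a unit-speed curve $\gamma:J\to\mathbb R^d$. Its tangent $w=\gamma'$ is the direction $u_0/|u_0|$ in the mass coordinate.

A *metric tree* is a geodesic metric space in which any two distinct points are joined by a unique arc. The following notions come from Hambly and Lyons [HL].

**Definition.** An arc $\gamma|_{[\alpha,\beta]}$, $\alpha<\beta$, is *tree-like* if it equals $\pi\circ\sigma$, where $Z$ is a metric tree, $\sigma:[\alpha,\beta]\to Z$ and $\pi:Z\to\mathbb R^d$ are Lipschitz, and $\sigma(\alpha)=\sigma(\beta)$. The datum $u_0$ is *reduced* if $\gamma$ has no tree-like arc.

The simplest tree-like arc is a path followed by its reverse. A reduced curve may wind and cross itself.

**Theorem 1 (convergence).** If $u_0$ is reduced, then (FD), (SD) and (V) converge to the strong entropy solution. For every $T>0$ and every bounded interval $I$,
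$$\sup_{0\le t\le T}\|u_h(t)-u(t)\|_{L^1(I)}\to0\qquad(h\to0),$$
and the same holds for $u^\varepsilon$ as $\varepsilon\to0$.

**Proposition 2 (reduced data).**

(a) If $e\cdot u_0>0$ a.e. on $\{u_0\neq0\}$ for some vector $e$, then $u_0$ is reduced.

(b) If $w$ has one-sided limits with $w(y-)\ne-w(y+)$ at every interior point of $J$, then $u_0$ is reduced. This covers all continuous nonvanishing data.

(c) If $d\ge2$ and $u_0\in L^\infty$ is arbitrary, then $u_0+a$ is reduced for almost every $a\in\mathbb R^d$.

By (a), Theorem 1 covers all the data in item 1. For them it gives convergence of the whole family, identifies the limit, and settles item 2.

Let $\rho_h$ be the solution of (FD) for the scalar datum $|u_0|$, and put $E_h=\sup_{t\le T}\|\rho_h(t)-\rho(t)\|_{L^1(\mathbb R)}$.

**Theorem 3 (optimal rate).**

(a) Suppose $w\in BV(J)$ and $w(y-)\neq-w(y+)$ at every interior point of $J$. Then for small $h$, (FD) satisfies
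$$\sup_{t\le T}\|u_h(t)-u(t)\|_{L^1(\mathbb R)}\le C(\sqrt h+E_h).$$
If also $|u_0|\in BV(\mathbb R)$, the errors of (FD) and (SD) are at most $C\sqrt h$. Vacuum is allowed.

(b) Let $f_-=0$. Suppose that in some open subset of $\mathbb R\times(0,T)$, $u$ consists of two constant states $u_-\ne u_+$ separated by a line, with $|u_-|=|u_+|$ and $f(|u_-|)>0$. Then for small $h$ the errors of (FD) and (SD) are at least $c_0\sqrt h$, with $c_0>0$.

The hypotheses of item 1 imply the hypothesis on $w$ in (a), by lower semicontinuity of the variation. Both parts apply to the Riemann problem used for the convergence table of [KR]. The upwind error there is therefore of exact order $h^{1/2}$.

Call a bounded weak solution $v$ of (1) *admissible* if
$$\partial_t(|v|-k)^++\partial_x\big[\mathbf 1_{|v|>k}(f(|v|)-f(k))\big]\le0\qquad(k\ge0),\tag{3}$$
$$\partial_t\psi(v)+\partial_x\big[\phi(|v|)\psi(v)\big]\le0\tag{4}$$
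for all convex, positively 1-homogeneous $\psi$. These are the two standard families of convex entropies of (1). The inequalities are understood weakly, including the initial datum.

**Theorem 4 (exact uniqueness criterion).**

(a) If $u_0$ is reduced, then $u$ is the only bounded weak solution satisfying (3).

(b) Suppose $f$ is $C^1$ and strictly convex, for example $\phi(r)=r^p$ with $p>0$. If $u_0\in L^\infty$ is not reduced, there is an admissible solution on $\mathbb R\times[0,\infty)$ different from $u$.

For step functions the criterion is also exact for the scheme itself.

**Proposition 5.** Suppose $\phi$ is not constant on any interval $(0,r)$. Let $u_0$ be a nonvanishing step function with finitely many jumps. Then (FD) with fixed $\lambda$ converges to $u$ if and only if no jump joins vectors pointing in opposite directions.

The failure in Proposition 5 is the phenomenon observed in [FP]. I do not claim that a given scheme fails for every non-reduced datum.

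**Idea of the proof.** Each time step cuts corners off the primitive of the numerical solution. The area swept out tends to zero, so every limiting potential has rank at most one and factors through a tree. A reduced curve lifts to a geodesic in that tree and cannot be shortened. Thus no length is lost in the limit, which forces strong convergence.

## 2. Preliminaries

All approximations will be shown to take values in $\{|v|\le R\}$. In constructing them, we may therefore take $f$ and $f_\pm$ constant on $[R,\infty)$. Then $F$ and the numerical flux are globally Lipschitz.

### 2.1. Scalar theory

The scalar scheme is $\rho^{n+1}=S(\rho^n)$, where
$$S(\rho)_j=\rho_j-\lambda(f_++f_-)(\rho_j)+\lambda f_+(\rho_{j-1})+\lambda f_-(\rho_{j+1}).$$
It is conservative and monotone. We use the following classical facts [Kr, Ku, CM, HR].

**(K1)** We have $0\le\rho\le R$ and $\rho\in C([0,\infty);L^1_{\rm loc})$. If a bounded $v$ satisfies (3) with datum $u_0$, then $|v|\le\rho$.

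**(K2)** The functions $\rho_h$, and the viscous approximations $\rho^\varepsilon$ of (2), take values in $[0,R]$. They converge to $\rho$ in $L^1_{\rm loc}$, uniformly for $t\le T$. If $|u_0|\in BV$, then $E_h\le C\sqrt h$.

The statements about $\rho_h$ are uniform for $0<\lambda\le1/K$. Indeed, Kuznetsov's estimate uses only the cell entropy inequalities, the variation bound and the Lipschitz bound on the numerical flux. Bounded data follow by density, since one step of $S$ has Lipschitz constant at most $1+\lambda K(e^h-1)$ in $\ell^1$ with weight $e^{-|j|h}$.

### 2.2. The Lagrangian formula

Define $Y$ by $Y_x=\rho$, $Y_t=-f(\rho)$ and $Y(\cdot,0)=Y_0$. Fix $c>\operatorname{Lip}(f|_{[0,R]})$. For $|v|\le r\le R$,
$$|cv\mp F(v)|=c|v|\mp f(|v|)\le cr\mp f(r).\tag{5}$$
In particular $cY_x\pm Y_t\ge0$, so
$$Y_0(x-ct)\le Y(x,t)\le Y_0(x+ct).\tag{6}$$
Hence $Y$ takes values in $J$.

The Lipschitz chain rule gives $\nabla(\gamma\circ Y)=w(Y)\otimes\nabla Y$ a.e., where the product is zero when $\nabla Y=0$. Therefore
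$$u=\partial_x(\gamma\circ Y)=\rho\,w(Y),\qquad \partial_t(\gamma\circ Y)=-F(u).\tag{7}$$
This is the Lagrangian representation of the strong entropy solution [W, F]. Replacing $\gamma$ by a primitive of $\psi(w)$ gives equality in (4), so $u$ is admissible.

We shall use an elementary fact about $L^2(I)$:
$$v_k\rightharpoonup v,\quad |v_k|\le\rho_k,\quad\rho_k\to|v|\qquad\Longrightarrow\qquad v_k\to v.\tag{8}$$
It holds because $\limsup\|v_k\|_2\le\|v\|_2$. In particular $u\in C([0,\infty);L^1_{\rm loc})$.

### 2.3. Trees

We use the following case of a theorem of Esmayli and Hajłasz [EH, Theorem 1.1], which builds on Wenger and Young [WY].

**Factorization theorem.** If $U:[0,1]^2\to\mathbb R^d$ is Lipschitz and $\operatorname{rank}DU\le1$ a.e., then $U=\pi\circ\Phi$ for a metric tree $Z$ and Lipschitz maps $\Phi:[0,1]^2\to Z$ and $\pi:Z\to\mathbb R^d$.

In a tree, every path from $z$ to $z'$ visits all points of the geodesic $[z,z']$, and the first visits occur in order. An injective path is a reparametrized geodesic.

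**Lemma 6.** In any Lipschitz factorization through a metric tree, we may assume that $\pi$ preserves the length of every path.

*Proof.* Let $d'(z,z')$ be the length of $\pi$ along $[z,z']$. This is a pseudometric, bounded by $\operatorname{Lip}(\pi)\,d_Z$ and additive along arcs. It satisfies the four-point condition, because four points span a finite tree with nonnegative edge lengths. The quotient metric space is thus geodesic and $0$-hyperbolic, so it is a metric tree.

The quotient map is Lipschitz, and $\pi$ descends to a 1-Lipschitz map preserving the lengths of geodesics. For any path $\sigma$ in the quotient, the ordered-visits property gives
$$d'(\sigma(s),\sigma(s'))\le\operatorname{length}(\pi\circ\sigma|_{[s,s']}).$$
Hence $\sigma$ and $\pi\circ\sigma$ have equal length. ∎

**Lemma 7.** Suppose $\gamma|_{[\alpha,\beta]}$ is tree-like.

(i) There are uncountably many pairs $y<y'$ with $\gamma(y)=\gamma(y')$.

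(ii) There is $y_*\in(\alpha,\beta)$ such that every neighbourhood of $y_*$ contains an interval on which $\gamma$ is tree-like.

*Proof.* The loop $\sigma$ is nonconstant. Let $y_*$ maximize $d_Z(\sigma(\alpha),\sigma(\cdot))$. Each interior point of $[\sigma(\alpha),\sigma(y_*)]$ is visited both before and after $y_*$, which proves (i).

If $\sigma$ were injective near $y_*$, it would trace an arc with $\sigma(y_*)$ in its interior. In a tree, the distance from a fixed point has no maximum in the interior of an arc. So every neighbourhood of $y_*$ contains $y<y'$ with $\sigma(y)=\sigma(y')$, which proves (ii). ∎

*Proof of Proposition 2.* In (a), $e\cdot\gamma$ is strictly increasing. In (b), $(w(y-)+w(y+))\cdot\gamma$ is strictly increasing near each interior point $y$. In both cases Lemma 7(ii) excludes tree-like arcs.

For (c), consider the locally Lipschitz map
$$\Theta(x,x')=-\frac{U_0(x')-U_0(x)}{x'-x},\qquad x<x'.$$
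If $u_0+a$ is not reduced, then $\Theta^{-1}(a)$ is uncountable by Lemma 7(i). By the area formula, almost every point of $\mathbb R^2$ has at most countably many preimages under $(\Theta_1,\Theta_2)$. Fubini's theorem gives (c). ∎

## 3. Rigidity

**Lemma 8.** Let $u_0$ be reduced. Let $U:\mathbb R\times[0,\infty)\to\mathbb R^d$ be Lipschitz with $U(\cdot,0)=U_0$. Suppose that a.e.
$$\operatorname{rank}DU\le1,\qquad |cU_x\pm U_t|\le cY_x\pm Y_t.\tag{9}$$
Then $U=\gamma\circ Y$.

*Proof.* Fix $P=(x,t)$ and put $A=(x-ct,0)$ and $B=(x+ct,0)$. On a square containing the triangle $APB$, factor $U=\pi\circ\Phi$ as in Lemma 6.

The inequalities in (9) can be integrated along almost every line of direction $(c,\pm1)$. By continuity, the resulting bounds on increments hold along every such line. Since $\pi$ preserves length,
$$d_Z(\Phi(A),\Phi(P))\le Y(P)-Y(A),\qquad d_Z(\Phi(P),\Phi(B))\le Y(B)-Y(P).\tag{10}$$

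On each subinterval of the base $AB$, the length of $\Phi$ equals the increment of $Y_0$. Thus $\Phi(\cdot,0)=\sigma\circ Y_0$ there, for a unit-speed path $\sigma$ with $\pi\circ\sigma=\gamma$. Since $u_0$ is reduced, $\sigma$ is injective. It is therefore a geodesic, and
$$d_Z(\Phi(A),\Phi(B))=Y(B)-Y(A).$$
Both inequalities in (10) must then be equalities. Uniqueness of geodesics gives $\Phi(P)=\sigma(Y(P))$. Apply $\pi$. ∎

*Proof of Theorem 4(a).* Let $v$ be such a solution. Define $U$ by $U_x=v$, $U_t=-F(v)$ and $U(\cdot,0)=U_0$. Its two derivatives are parallel. By (K1), $|v|\le\rho$, so (5) gives (9). Lemma 8 and (7) give $v=u$. ∎

**Lemma 9.** Let $u_0$ be reduced. Suppose functions $u_k$ and continuous functions $U_k$ on $\mathbb R\times[0,\infty)$ satisfy the following.

1. $|u_k|\le\rho_k\le R$, where $\rho_k(t)\to\rho(t)$ in $L^1_{\rm loc}$, locally uniformly in $t$.
2. $U_k(\cdot,0)\to U_0$ locally uniformly, $|\partial_xU_k|\le R$, and $\partial_tU_k$ is bounded in $L^2$ on bounded sets.
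3. $\partial_tU_k+F(u_k)\to0$ in distributions, and $\partial_xU_k(t)-u_k(t)\to0$ in $\mathcal D'(\mathbb R)$ uniformly in $t$.
4. $\partial_xU_k\wedge\partial_tU_k\to0$ in $L^1_{\rm loc}$.

Then $u_k(t)\to u(t)$ in $L^1_{\rm loc}$, locally uniformly in $t$.

*Proof.* Averaging over an $x$-interval of length $\eta\le1$ gives, locally,
$$|U_k(x,t)-U_k(x,t')|\le2R\eta+C\eta^{-1/2}|t-t'|^{1/2}.$$
So $(U_k)$ is locally equicontinuous. Let $U$ be a locally uniform limit of a subsequence. Along it, the derivatives converge weakly in $L^2_{\rm loc}$. The identity
$$2\,\partial_xU_k\wedge\partial_tU_k=\partial_x(U_k\wedge\partial_tU_k)-\partial_t(U_k\wedge\partial_xU_k)$$
and hypothesis 4 give $U_x\wedge U_t=0$.

By hypothesis 3, $cU_x\pm U_t$ is the weak limit of $cu_k\mp F(u_k)$. By (5), this expression has norm at most $c\rho_k\mp f(\rho_k)$. Hence $U$ is Lipschitz and satisfies (9). Lemma 8 gives $U=\gamma\circ Y$, so the whole sequence $U_k$ converges.

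If $t_k\to t$, then $u_k(t_k)\rightharpoonup u(t)$ and $|u_k(t_k)|\le\rho_k(t_k)\to|u(t)|$ in $L^2_{\rm loc}$. By (8), $u_k(t_k)\to u(t)$ strongly. Since $u$ is continuous in time, the conclusion follows. ∎

## 4. Proof of Theorem 1

### The fully discrete scheme

We verify the hypotheses of Lemma 9. Omitting the index $n$ on the right, write
$$u_j^{n+1}=\mu_ju_j+\lambda\xi_j+\lambda\zeta_j,\tag{11}$$
where
$$\mu_j=1-\lambda(a_j+b_j)\in[1-\theta,1],\qquad \xi_j=a_{j-1}u_{j-1},\qquad\zeta_j=b_{j+1}u_{j+1}.$$
The defect in the triangle inequality is
$$\delta_j^n=\mu_j|u_j|+\lambda|\xi_j|+\lambda|\zeta_j|-|u_j^{n+1}|=S(r^n)_j-r_j^{n+1}\ge0.\tag{12}$$
Since $r^0\le\rho^0$ and $S$ is monotone, $|u_h|\le\rho_h\le R$. With (K2), this is hypothesis 1.

Sum (12) over the cells meeting $I\times[0,T]$. The sums telescope, and the scalar numerical flux is bounded by $KR$. Thus
$$h\sum_{j,n}\delta_j^n\le C(I,T).\tag{13}$$

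Define nodal values by
$$U_j^0=U_0(jh),\qquad U_j^{n+1}=U_j^n-\Delta t\,G_j^n.$$
Then $U_{j+1}^n-U_j^n=hu_j^n$. Let $U_h$ be the bilinear interpolant. In cell $(j,n)$, $\partial_xU_h$ is a convex combination of $u_j^n$ and $u_j^{n+1}$, while $-\partial_tU_h$ is a convex combination of $G_j^n$ and $G_{j+1}^n$. This gives hypothesis 2.

For hypothesis 3, note that $G_j-F(u_j)=a_{j-1}u_{j-1}-a_ju_j$, which contributes $O(h)$ against a smooth test function. Also $U_h(t)-U_h(n\Delta t)=O(h)$ within a time step.

It remains to estimate the Jacobian. Since $G_j=\xi_j-b_ju_j$ and $G_{j+1}=a_ju_j-\zeta_j$, in cell $(j,n)$ we have
$$|\partial_xU_h\wedge\partial_tU_h|\le C\big(|u_j\wedge\xi_j|+|u_j\wedge\zeta_j|+\lambda|\xi_j\wedge\zeta_j|\big).$$
For any vectors $A,B$,
$$
\begin{aligned}
|A\wedge B|^2&=(|A||B|+A\cdot B)(|A||B|-A\cdot B)\\
&\le2|A||B|\,(|A|+|B|)\,(|A|+|B|-|A+B|).
\end{aligned}
$$
For any two summands of (11), the last factor is at most $\delta_j^n$. Using $\mu_j\ge1-\theta$, we obtain
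$$|u_j\wedge\xi_j|^2+|u_j\wedge\zeta_j|^2+|\xi_j\wedge\zeta_j|^2\le C\delta_j^n/\lambda.$$
By (13),
$$\iint_{I\times[0,T]}|\partial_xU_h\wedge\partial_tU_h|^2\le C\frac{h\Delta t}{\lambda}\sum_{j,n}\delta_j^n\le Ch,$$
with $C$ independent of $\lambda$. This is hypothesis 4, and Lemma 9 applies.

### The semi-discrete scheme

For fixed $h$, (SD) is a globally Lipschitz ODE in $\ell^\infty$, and (FD) is its Euler discretization. Choose $\lambda(h)$ so small that the two solutions differ by at most $h$ on $\mathbb R\times[0,T]$. The result for (FD) then gives the result for (SD).

### Viscosity

By Kato's inequality, $r=|u^\varepsilon|$ satisfies $r_t+f(r)_x\le\varepsilon r_{xx}$. Parabolic comparison gives $|u^\varepsilon|\le\rho^\varepsilon\le R$. Put
$$\Psi(v)=\int_0^{|v|}f(r)\,dr,\qquad q(v)=v\cdot F(v)-\Psi(v).\tag{14}$$
Then $F=\nabla\Psi$, and
$$\partial_t\tfrac12|u^\varepsilon|^2+\partial_xq(u^\varepsilon)=\varepsilon\,\partial_{xx}\tfrac12|u^\varepsilon|^2-\varepsilon|u_x^\varepsilon|^2.$$
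Testing with a spatial cutoff bounds $\sqrt\varepsilon\,u^\varepsilon_x$ in $L^2$ on bounded sets.

Define $U^\varepsilon$ by $U^\varepsilon_x=u^\varepsilon$, $U^\varepsilon_t=-F(u^\varepsilon)+\varepsilon u_x^\varepsilon$ and $U^\varepsilon(\cdot,0)=U_0$. Then
$$U_x^\varepsilon\wedge U_t^\varepsilon=\varepsilon\,u^\varepsilon\wedge u_x^\varepsilon\to0\quad\text{in }L^2_{\rm loc}.$$
All hypotheses of Lemma 9 hold. ∎

## 5. Proof of Theorem 3

### 5.1. The upper bound

We freeze the coefficients of the scheme and read it as a random walk, as Delarue and Lagoutière [DL] do for linear transport. Here the fluctuations are measured in the mass coordinate. We may assume $E_h<\infty$.

Extend $w$ to $\mathbb R$ by its limits at any finite endpoints of $J$, and take it left-continuous. Let $V$ be its total variation. Near each point of $[-\infty,\infty]$, some unit vector $e$ makes $e\cdot w$ uniformly positive: take $e$ parallel to $w(y-)+w(y+)$, or to $w(\pm\infty)$. By compactness there are $\ell>0$ and $\kappa\in(0,1]$ such that
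$$\text{for each }y_0\text{ there is a unit vector }e\text{ with }e\cdot w\ge\kappa\text{ on }[y_0-\ell,y_0+\ell].\tag{15}$$

Using the coefficients of the numerical solution, define
$$(L^nW)_j=\lambda a_{j-1}^nW_{j-1}+(1-\lambda a_{j-1}^n-\lambda b_j^n)W_j+\lambda b_j^nW_{j+1}.$$
This is a convex combination. If $W^{n+1}=L^nW^n$, the difference quotients $v_j=(W_{j+1}-W_j)/h$ satisfy
$$v_j^{n+1}=\mu_j^nv_j^n+\lambda a_{j-1}^nv_{j-1}^n+\lambda b_{j+1}^nv_{j+1}^n.\tag{16}$$
The coefficients in (16) are nonnegative, with sum at most $2$. The sequence $u_j^n$ also solves (16).

Let $M^n$ and $Q^n(y)$ evolve under the operators $L^n$ from
$$M_j^0=Y_0(jh),\qquad Q_j^0(y)=\mathbf 1_{y<M_j^0}.$$
Denote their difference quotients by $m_j^n$ and $p_j^n(y)$. Then $0\le Q\le1$ and $p\ge0$. By linearity,
$$m_j^n=\int p_j^n(y)\,dy,\qquad u_j^n=\int w(y)p_j^n(y)\,dy.\tag{17}$$
In particular $r_j^n\le m_j^n$. Put
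$$\omega=\sqrt h,\qquad B=2R/\kappa,\qquad A=e^{KB^2T}.$$

**Step 1: concentration and a density bound.** We claim that for small $h$ and $n\Delta t\le T$,
$$m_j^n\le B,\qquad Q_j^n(y)\le Ae^{(M_j^n-y)/\omega},\qquad1-Q_j^n(y)\le Ae^{(y-M_j^n)/\omega}.\tag{18}$$
This holds for $n=0$, even with $1$ in place of $A$. Suppose $m^k\le B$ for all $k<n$, and let $2B\omega\le1$.

With the weights of $(L^k\,\cdot\,)_j$, the three numbers $(M_i^k-M_j^{k+1})/\omega$, $|i-j|\le1$, have mean zero and modulus at most $1$. Their variance is at most $\lambda K(Bh)^2/\omega^2=KB^2\Delta t$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$L^k\big(e^{\pm M^k/\omega}\big)\le(1+KB^2\Delta t)\,e^{\pm M^{k+1}/\omega}.$$
Positivity of the operators $L^k$ now gives the last two bounds of (18) at level $n$.

By (16), $m^n\le2B$. Hence $M_{j+1}^n-M_j^n\le\ell/2$ for small $h$. Use $hp_j\le Q_{j+1}$ for $y>M_j+\ell$, and $hp_j\le1-Q_j$ for $y<M_j-\ell$. This gives
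$$\tau:=\int_{|y-M_j^n|>\ell}p_j^n(y)\,dy\le2A\omega^{-1}e^{-\ell/(2\omega)}\le R/2$$
for small $h$, independently of $n$ and $\lambda$. By (15) and (17),
$$R\ge e\cdot u_j^n\ge\kappa(m_j^n-\tau)-\tau.$$
Thus $m_j^n\le B$, which closes the induction.

**Step 2: the direction.** Fix $t\le T$ and let $n=\lfloor t/\Delta t\rfloor$. Interpolate $M^n$ and $Q^n(y)$ linearly in $x$, and write $m=M_x$ and $p=Q_x$. The exponential bounds in (18) then hold at every $x$, with $2A$ in place of $A$.

Since $M$ is nondecreasing and $0\le Q\le1$, for all $y,z$ we have
$$\int_{\{M\le z\}}p(x,y)\,dx\le2Ae^{(z-y)/\omega},\qquad \int_{\{M>z\}}p(x,y)\,dx\le2Ae^{(y-z)/\omega}.$$
Also,
$$|w(y)-w(M)|\le\int\big(\mathbf 1_{M\le z<y}+\mathbf 1_{y\le z<M}\big)\,d|Dw|(z).$$
By (17) and Fubini's theorem,
$$\|u_h(t)-m\,w(M)\|_1\le4AV\omega.\tag{19}$$
With $r_h=|u_h|$, it follows that $\|m-r_h(t)\|_1\le4AV\omega$.

**Step 3: the modulus.** Both $\rho^n$ and $m^n$ obey conservative schemes, and $\rho^0=m^0$. Their flux differences are controlled by
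$$|f_+(\rho_j)-a_jm_j|+|f_-(\rho_j)-b_jm_j|\le K\big(|\rho_j-r_j|+|m_j-r_j|\big).$$
By Step 2 and induction, $\rho^n-m^n$ is summable with sum zero. Since $\rho_h\ge r_h$ and $m\ge r_h$, we get $\|\rho_h(t)-r_h(t)\|_1=\|m-r_h(t)\|_1$. Therefore
$$\|m-\rho(t)\|_1\le8AV\omega+E_h.\tag{20}$$

**Step 4: the mass coordinate.** The oscillation of $M-Y(t)$ on $\mathbb R$ is at most $\|m-\rho(t)\|_1$. To control its size, average over $[-N,N]$.

Initially $|M-Y_0|\le Rh$. The flux difference
$$(a-b)m-f(\rho)=(a-b)(m-r_h)+f(r_h)-f(\rho)$$
is integrable on $\mathbb R\times(0,T)$ by Steps 2 and 3. So the change in the average of $M-Y$ between times $0$ and $n\Delta t$ tends to zero as $N\to\infty$. Finally, $|Y(t)-Y(n\Delta t)|\le Rh$. Thus
$$\eta:=\|M-Y(t)\|_\infty\le\|m-\rho(t)\|_1+2Rh.$$
Since $Y_x=\rho$,
$$\int\rho\,|w(M)-w(Y)|\,dx\le\int d|Dw|(z)\int_{\{|Y-z|\le\eta\}}\rho\,dx\le2V\eta.\tag{21}$$

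Adding (19)–(21) and using $u=\rho\,w(Y)$ proves the estimate for (FD). If $|u_0|\in BV$, then (K2) gives the bound $C\sqrt h$ uniformly in $\lambda$. Letting $\lambda\to0$ and using Fatou's lemma gives it for (SD). ∎

### 5.2. The lower bound

Now $f$ is nondecreasing, so the function $\Psi$ of (14) is convex. Its gradient $F$ is $K$-Lipschitz, since the eigenvalues $f'$ and $\phi$ of $DF$ lie in $[0,K]$. The standard inequality for such functions [N, Theorem 2.1.5] is
$$\Psi(v)-\Psi(v')-F(v')\cdot(v-v')\ge\frac{|F(v)-F(v')|^2}{2K}.$$
The left side equals $v\cdot(F(v)-F(v'))-(q(v)-q(v'))$. Squaring the upwind update therefore gives
$$\frac{|u_j^{n+1}|^2-|u_j^n|^2}{2\Delta t}+\frac{q(u_j^n)-q(u_{j-1}^n)}h\le-\frac{1-\theta}{2Kh}|F(u_j^n)-F(u_{j-1}^n)|^2.\tag{22}$$

Let $O$ be the open set in the statement, and let $D\subset O$ be a closed rectangle centred on the jump line. Choose $0\le\chi\in C_c^\infty(O)$ equal to $1$ near $D$. Let $e_h$ be the $L^1$ norm of $u_h-u$ on a fixed compact neighbourhood of $\operatorname{supp}\chi$ in $O$.

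Both $|u|^2$ and $q(u)$ are constant in $O$. Subtract these constants inside the differences in (22), multiply by $\chi$, and sum by parts. This gives
$$\iint\chi\,|F(u_h)(x,t)-F(u_h)(x-h,t)|^2\le Che_h.$$
With $k=\lceil h^{-1/2}\rceil$, telescoping over $k$ cells yields
$$\iint_D|F(u_h)(x,t)-F(u_h)(x-kh,t)|^2\le Ck^2he_h\le Ce_h.$$
Since $|F(u_h)-F(u)|^2\le C|u_h-u|$, the same bound holds with $u$ in place of $u_h$ on the left. But $F(u_-)\ne F(u_+)$, so that integral is at least a positive multiple of $kh\ge\sqrt h$.

Hence $e_h\ge c_1\sqrt h$ with $c_1>0$ independent of $\lambda$. This proves (b) for (FD), and for (SD) on letting $\lambda\to0$. ∎

## 6. Non-reduced data

### 6.1. Proof of Theorem 4(b)

We construct a front that erases a short tree-like arc.

The change of variable $x\mapsto x-st$ replaces $f(r)$ by $f(r)-sr$ and preserves admissibility. So we may assume $f'(0)=0$. Then $\phi$ is strictly increasing, and $0<\phi<f'$ on $(0,\infty)$. Take $y_*$ from Lemma 7(ii). It is an interior point of $J$.

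**Step 1: a regular point.** We find $(x_0,t_0)$ with $t_0>0$ and $Y(x_0,t_0)=y_*$, such that $\rho(\cdot,t_0)$ is continuous and positive at $x_0$.

Modify $f$ beyond $R$ so that it is superlinear, still $C^1$ and strictly convex, and extend it evenly. The Hopf–Lax formula (see [D]) reads
$$Y(x,t)=\min_z\Big\{Y_0(z)+tf^*\Big(\frac{x-z}t\Big)\Big\},\qquad \rho(x\pm,t)=(f')^{-1}\Big(\frac{x-z_\pm}t\Big),$$
where $z_-$ and $z_+$ are the smallest and largest minimizers. Since $f^*(\xi)=o(\xi)$ as $\xi\to0$, we have $Y(x,t)\to\inf Y_0<y_*$ as $t\to\infty$, for each $x$.

Let $X(t)=\min\{x:Y(x,t)=y_*\}$, which exists by (6). As $Y_t\le0$, the function $X$ is nondecreasing, and it tends to $+\infty$. Choose a point of differentiability $t_0$ so large that $x_0=X(t_0)$ satisfies $Y_0(x_0)>y_*$.

Then $x_0$ is not a minimizer at $(x_0,t_0)$, so $\rho_\pm:=\rho(x_0\pm,t_0)>0$. The function
$$t\mapsto Y_0(z_\pm)+tf^*\big((X(t)-z_\pm)/t\big)$$
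is at least $y_*$, with equality at $t_0$. Its derivative there, $\rho_\pm X'(t_0)-f(\rho_\pm)$, must vanish. Hence $\phi(\rho_-)=\phi(\rho_+)$, and $\rho_-=\rho_+=:\rho_*>0$.

**Step 2: a moving frame.** Choose $r_1\in(0,\rho_*)$ with $f'(r_1)>\phi(\rho_*)$. For $s$ slightly smaller than $\phi(\rho_*)$, the flux $g(r)=f(r)-sr$ satisfies
$$g'>0\text{ on }[r_1,\infty),\qquad 0<g(\rho_*)<-g(r_1).$$
Work in the frame moving with speed $s$, so that $g$ replaces $f$. Choose a compact interval $N\subset(r_1,\infty)$, with $\rho_*$ in its interior, on which $0<g<-g(r_1)$. By Step 1 and the local maximum principle, $\rho\in N$ on some box $[x_0-2\delta,x_0+2\delta]\times[t_0,t_0+\delta]$.

Take a tree-like arc $\gamma|_{[\alpha,\beta]}=\pi\circ\sigma$ with $\alpha,\beta$ very close to $y_*$. Normalize it by Lemma 6, so that $\sigma$ has unit speed. Translate coordinates so that the time $t_0$ becomes $0$ and $Y(0,0)=\beta$. Then $\rho\in N$ on $[-\delta,\delta]\times[0,\delta]$.

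Set $y(t)=Y(0,t)$. Then $-y'(t)=g(\rho(0-,t))$ is bounded below by a positive constant. Strong traces on $x=0$ exist because $g'>0$, so that $x$ can serve as the evolution variable. Thus $y(t_1)=\alpha$ at some time $t_1>0$, which we can make as small as we wish. Define
$$H(t)=d_Z\big(\sigma(y(t)),\sigma(\beta)\big),\qquad0\le t\le t_1.$$
This function is Lipschitz, and
$$H(0)=H(t_1)=0,\qquad |H'(t)|\le g(\rho(0-,t)).\tag{23}$$

**Step 3: the new modulus.** On $(0,\delta)\times(0,t_1)$, let $\tilde\rho$ be the entropy solution of
$$\tilde\rho_t+g(\tilde\rho)_x=0,\qquad\tilde\rho(\cdot,0)=\rho(\cdot,0),\qquad g(\tilde\rho(0+,t))=H'(t).$$
By (23), the last equation determines an inflow value in $[r_1,\max N]$. All data lie in this interval, where $g'>0$. This is therefore a standard noncharacteristic inflow problem [BLN, O]. Its solution stays in the interval, is $L^1$-continuous in time, and attains the inflow value as a strong trace.

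If $t_1$ is small, finite propagation speed gives $\tilde\rho=\rho$ near $x=\delta$. Extend $\tilde\rho$ by $\rho$ for $x\ge\delta$. Let $\tilde Y$ be its potential on $x\geq0$, with $\tilde Y(\cdot,0)=Y(\cdot,0)$. Then
$$\tilde Y(0,t)=\beta-H(t),\qquad\tilde Y=Y\ \text{ for }x\ge\delta.$$
Moreover, $\tilde Y(x,t)>\beta-H(t)$ for $x>0$.

**Step 4: the new solution.** Define a unit-speed curve $\gamma_t$ as follows. On $[\beta-H(t),\beta]$ it is the image under $\pi$ of the geodesic from $\sigma(y(t))$ to $\sigma(\beta)$. On $J\cap[\beta,\infty)$ it equals $\gamma$. Put
$$U(x,t)=\begin{cases}\gamma(Y(x,t)),&x\le0,\\ \gamma_t(\tilde Y(x,t)),&x\ge0.\end{cases}$$
Both formulas give $\gamma(y(t))$ at $x=0$.

In a tree, the geodesics from $\sigma(\beta)$ to $\sigma(y(t))$ and to $\sigma(y(t'))$ coincide for a length at least $H(t)-|y(t)-y(t')|$. So near each point with $x>0$, $U$ is the composition of $\tilde Y$ with one fixed unit-speed curve.

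By the chain rule, $U$ is Lipschitz and $v=U_x$ is a weak solution. Its modulus is $\rho$ for $x<0$ and $\tilde\rho$ for $x>0$. By (8), $v$ is continuous in time with values in $L^1_{\rm loc}$, and $v(0)=u(0)$.

**Step 5: admissibility.** Away from $x=0$, (3) and (4) hold as in §2.2. It remains to check the entropy production on $x=0$.

The flux $q_k(r)=\mathbf 1_{r>k}(g(r)-g(k))$ is nondecreasing on $[r_1,\infty)$ for every $k\ge0$. By (23), $\tilde\rho(0+,t)\le\rho(0-,t)$. So $q_k(\tilde\rho(0+,t))-q_k(\rho(0-,t))\le0$, which proves (3).

For (4), the entropy $\psi(v)$ has potentials $\int_\alpha^Y\psi(\gamma')$ on the left and $\int_\beta^{\tilde Y}\psi(\gamma_t')$ on the right. The production on $x=0$ is the time derivative of their difference,
$$\Lambda(t)=\int_\alpha^{y(t)}\psi(\gamma')+\int_{\beta-H(t)}^\beta\psi(\gamma_t').$$
Let $t'>t$. Consider $\sigma|_{[y(t'),y(t)]}$ followed by the geodesic to $\sigma(\beta)$. This path visits the points of $[\sigma(y(t')),\sigma(\beta)]$ in order. Since $\psi$ is subadditive, the $\psi$-length of a curve is the supremum of sums of $\psi$ over its successive increments. Hence $\Lambda(t')\le\Lambda(t)$, which proves (4).

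Finally, use $u$ before this construction starts. After time $t_1$, use the strong entropy solution with datum $v(t_1)$. Continuity in time makes the result an admissible solution with datum $u_0$. It differs from $u$, because
$$\int_0^\delta\big(\rho-|v|\big)(x,t_1)\,dx=\tilde Y(0,t_1)-Y(0,t_1)=\beta-\alpha>0.$$
∎

### 6.2. Proof of Proposition 5

If there is no antipodal jump, apply Proposition 2(b) and Theorem 1.

Otherwise, finite propagation speed and self-similarity reduce the question to Riemann data $(\alpha e,-\beta e)$, with $\alpha,\beta>0$ and $|e|=1$. The numerical solution stays on the line $\mathbb Re$. There the scheme is monotone for the odd extension of $f$, so it converges to $ve$, where $v$ is the Kruzhkov solution for that flux.

Suppose $ve=u$. The function $\rho\ge\min(\alpha,\beta)$ is self-similar, so $\{Y<0\}=\{x<st\}$ for some $s$. By (7),
$$v=\rho\,(\mathbf 1_{x<st}-\mathbf 1_{x>st}).$$
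Each of $\rho\mathbf 1_{x<st}$ and $\rho\mathbf 1_{x>st}$ is conserved, with potentials $\min(Y,0)$ and $\max(Y,0)$.

For $0<k<\min(\alpha,\beta)$, the entropy inequality for $(v+k)^+=(\rho+k)\mathbf 1_{x<st}$ therefore reduces to $ks\le f(k)$. The inequality for $(k-v)^+$ reduces to $ks\ge f(k)$. Thus $\phi\equiv s$ on $(0,\min(\alpha,\beta))$, a contradiction. ∎
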